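\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\tW}{\widetilde{\mathcal W}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Spin Glass Alloys: Arbitrary Replica Symmetry Breaking\\ from Pair Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is proved that the zero-field Sherrington-Kirkpatrick model, doped with a small concentration of spin-1 impurities, can have exactly $k$ steps of replica symmetry breaking for any $k$, with all the weights and all the ratios of the overlaps prescribed in advance. Infinite but purely discrete hierarchies also occur. The exchange is bilinear, reflection symmetry is retained, and the results concern the overlap distribution of the unconstrained and unperturbed Gibbs measure.
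\end{abstract}

\section{Introduction}
Which kinds of spin glass order can pair exchange produce? The customary answer, set out in the perspective of Sherrington (2005), is that in mean field theory conventional 2-spin systems are either replica-symmetric (RS) or have full, continuous, replica symmetry breaking (FRSB). Breaking in discrete steps is associated with multi-spin interactions, or with variables lacking reflection symmetry. In this article I shall show that the answer changes completely once the two simplest spins of that perspective, the Ising spin and the spin-1 induced moment, are mixed in one alloy. Up to the overall scale of the overlap, every finite-step Parisi order function starting from zero then occurs exactly, and so do many with infinitely many steps.

\section{Alloys with pair exchange}
The model of Sherrington and Kirkpatrick (1975) (SK) was solved by Parisi (1980), whose free energy was confirmed by Guerra (2003) and Talagrand (2006). The alternative of RS or FRSB has recently become a theorem for this model (Lopatto 2026a,b,c). Replica calculations also give FRSB for the spin-1 model of Ghatak and Sherrington (1977) (Crisanti and Leuzzi 2002). With pair interactions they give one-step breaking when reflection symmetry is absent, as in the Potts glass (Gross et al 1985) or for spins $0,1$ at fixed small magnetization (Erba et al 2023).

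Deeper finite hierarchies have been obtained from multi-spin interactions, starting with the generalized random energy model (Derrida 1985) and including spherical mixtures (Auffinger and Zeng 2019). The strongest result, and the closest to mine, is that of Aronow and Lopatto (2026a). For every $k$ they find an open set of mixed $p$-spin Ising models whose Parisi measure has exactly $k+1$ atoms ($k$-RSB). Each step is produced by a further interaction of sufficiently high order, which creates a new atom very close to overlap $1$. They have also identified the overlap distribution with the Parisi measure in mixed even $p$-spin Ising models (Aronow and Lopatto 2026b).

The result below goes further in three respects. Only $p=2$ is used. The weights and relative positions of the atoms are arbitrary, as well as their number. That number may also be infinite.

\subsection{More details}

\subsubsection{The model}
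Each site $i\le N$ has a quenched species $n(i)$. Species $n$ has concentration $f_n>0$, moment $a_n>0$ and crystal field $d_n$. The host, $n=0$, has $S_i=\pm1$, $a_0=1$, $d_0=0$, and the impurities, $n\neq0$, have $S_i=0,\pm1$. With $\sigma_i=a_{n(i)}S_i$ and independent standard Gaussians $g_{ij}$,
\begin{equation}\label{H}
H=-\frac1{\sqrt{2N}}\sum_{i,j}g_{ij}\sigma_i\sigma_j+\sum_id_{n(i)}S_i^2 .
\end{equation}
There may be countably many species. I assume that $\sum_nf_na_n^4<\infty$, that the species frequencies tend to $f_n$, and that $N^{-1}\sum_ia_{n(i)}^2\to\sum_nf_na_n^2$.\footnote{These limits hold almost surely if the species are drawn independently.} The Gibbs average at inverse temperature $\beta$ is written $\langle\cdot\rangle$, and the overlap of two replicas is $R_{12}=N^{-1}\sum_i\sigma_i^1\sigma_i^2$. Its law is symmetric.

\subsubsection{The result}
Call a probability measure
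\[
\mu=m_0\delta_0+\sum_{j=1}^kw_j\delta_{t_j},\qquad 1=t_1>t_2>\dots>0,\qquad m_0,w_j>0,
\]
\emph{admissible} if either $1\le k<\infty$, or $k=\infty$ and $\sup_jt_{j+1}/t_j<1$.

\medskip\noindent\textbf{Theorem.} \emph{For every admissible $\mu$ there are an alloy \eqref{H} with $2k$ impurity species, all with $d_n>0$, an inverse temperature $\beta$ and a number $q_*>0$ such that:}
\begin{enumerate}
\item[(i)] \emph{The law of $|R_{12}|/q_*$ under $\E\langle\cdot\rangle$ converges weakly to $\mu$. The complement of any neighbourhood of $\supp\mu$ has probability exponentially small in $N$.}
\item[(ii)] \emph{The dilation of $\mu$ by $\beta^2q_*$ is the unique minimizer of the Parisi functional \eqref{P} of the alloy.}
\item[(iii)] \emph{If $k<\infty$ then, for all parameters $(\beta,f_n,a_n,d_n)$ close enough to these, the law of $|R_{12}|$ converges to a measure with exactly $k+1$ atoms.}
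\end{enumerate}
\emph{Both $|\beta-1|$ and the total impurity concentration can be made arbitrarily small.}

\medskip
The idea is to fix the order parameter first and then solve for the alloy. This is tractable because the self-consistency conditions are linear in the concentrations. A large moment with a singlet ground state contributes to them an almost sharp step, at an overlap selected by its crystal field. A nearly critical host is soft enough for very few such impurities to dictate the order parameter, and so few cannot drive a first-order jump in their own occupation.

\subsubsection{A single site}
Let $\nu$ be a compactly supported probability measure on $[0,\infty)$ and put $m(t)=\nu([0,t])$. Take one spin $\sigma=aS$ with symmetric positive probability weights $\omega(S)$. Let $u$ solve
\begin{equation}\label{pde}
u_t+\tfrac12(u_{xx}+mu_x^2)=0,\qquad u(T,x)=\ln\sum_S\omega(S)e^{x\sigma-T\sigma^2/2},
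\end{equation}
where $T\ge\max\supp\nu$. The solution does not depend on $T$, and $-a^2T/2\le u(0,0)\le0$. I shall use the standard theory of \eqref{pde} (Auffinger and Chen 2015, Jagannath and Tobasco 2016; for general bounded spins see Chen et al 2025). In particular the $x$-derivatives of $u$ are bounded, and they depend continuously on $\nu$, $a$ and $\omega$.

Define a joint law $\Pb_{t,x}$ for $S$ and a path $X$ starting from $X_t=x$ by its density
\begin{equation}\label{law}
\omega(S)\exp\Bigl\{\sigma X_T-\tfrac12T\sigma^2-\int u(r\vee t,X_{r\vee t})\,\nu(dr)\Bigr\}
\end{equation}
relative to Wiener measure on $[t,T]$, for all large $T$. The subscripts are dropped when $t=x=0$. By the formulae of It\^o and Girsanov, $dX=mu_x\,dt+dW$. The magnetization $M_t=u_x(t,X_t)$ is the conditional mean of $\sigma$ given the path up to time $t$, and
\[
dM=u_{xx}\,dW,\qquad du_{xx}=-mu_{xx}^2\,dt+u_{xxx}\,dW .
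\]
Hence $\Gamma(t)=\E M_t^2$ increases from $0$ to $p=\E\sigma^2$, with
\begin{gather}
\Gamma'=\E u_{xx}^2,\qquad \Gamma''=\E[u_{xxx}^2-2mu_{xx}^3]\ \text{ a.e.},\label{Gam}\\
0<u_{xx}(t,x)=\E_{t,x}\Bigl[\sigma^2-\int M_{r\vee t}^2\,\nu(dr)\Bigr]\le\Var_{t,x}\sigma .\label{uxx}
\end{gather}
Under translation of the whole path the logarithmic derivative of \eqref{law} is at most $2a$ in modulus. Differentiating \eqref{uxx} therefore gives
\begin{equation}\label{uxxx}
|u_{xxx}|\le6a^3\,\Pb_{t,x}(S\ne0);\qquad\text{for the host,}\quad|u_{xxx}|\le4\int\E_{t,x}|M_{r\vee t}|\,\nu(dr).
\end{equation}

Two variations will be needed. First, if $m$ is replaced on $[0,T]$ by any bounded $\hat m\ge0$, then $u(0,0)$ changes by at most $a^2\|\hat m-m\|_1/2$ in modulus, and more precisely by
\begin{equation}\label{var}
\tfrac12\int(\hat m-m)\Gamma\,dt+\text{remainder},\qquad0\le\text{remainder}\le C\|\hat m-m\|_1^2 .
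\end{equation}
The remainder is positive unless $\hat m=m$ a.e.\footnote{Insert the control $\alpha=M$ in $\hat u(0,0)=\sup_\alpha\E[u(T,W_T+\int\hat m\alpha)-\frac12\int\hat m\alpha^2]$. Since $u(T,\cdot)$ is strictly convex, a zero remainder forces $\int(\hat m-m)M\,dt=0$. The variance of this integral is $\int(\int_t^T(\hat m-m))^2\Gamma'(t)\,dt$.}

Secondly, if $\omega$ is multiplied by $e^{\lambda\sigma^2}$, let $u+\psi$ be the new solution. Then $e^{\psi(t,X_t)}$ has drift $\frac12(1-m)\psi_x^2e^\psi\ge0$, so
\begin{equation}\label{tilt}
\psi(0,0)\le\ln\E e^{\lambda\sigma^2}\le\lambda p+\lambda^2a^4/8
\end{equation}
by Hoeffding's inequality. For the host the last term is absent.

\subsubsection{The Parisi functional}
Put $z_n=\beta^2f_n$ and $Q_{12}=\beta^2R_{12}$, and let $Q_{12}^{(n)}$ be the part of $Q_{12}$ coming from species $n$. Given $\nu$ and weights $\omega_n$, define
\begin{gather}
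\cP(\nu)=\sum_nz_nu_n(0,0)+\frac14\int t^2\,\nu(dt),\label{P}\\
G(t)=\int_0^t\Bigl(\sum_nz_n\Gamma_n(r)-r\Bigr)dr,\qquad D=\sum_nz_np_n,\qquad K=\sum_{n\ne0}z_na_n^4 .\notag
\end{gather}
The weights are tied to the crystal fields by
\begin{equation}\label{field}
\beta d_n=\ln\frac{\omega_n(0)}{\omega_n(1)}+\frac12Da_n^2,\qquad n\neq0 .
\end{equation}
Let $Y(S)=\beta(2N)^{-1/2}\sum g_{ij}\sigma_i\sigma_j$, which has covariance $NQ_{12}^2/2\beta^2$. By \eqref{field} the Boltzmann weight is a constant multiple of
\begin{equation}\label{W}
\cW=\tW\,e^{N(Q_{11}-D)^2/4\beta^2},\qquad\tW(S)=e^{Y(S)-NQ_{11}^2/4\beta^2}\prod_i\omega_{n(i)}(S_i).
\end{equation}

The main result which I take from the literature is the Parisi formula
\begin{equation}\label{parisi}
\lim_{N\to\infty}\frac{\beta^2}N\E\ln\sum_S\tW(S)=\inf_\nu\cP(\nu).
\end{equation}
For finitely many species this is Theorem 1.1 (or Proposition 6.1) of H.-B. Chen (2024), for the convex covariance function $(\sum_na_n^2x_n)^2$. For countably many, the upper bound is Guerra's. For the lower bound, set all but finitely many moments to zero. This can only raise $\cP$, since $u_n(0,0)\le0$, while by Gaussian interpolation it changes the left side by at most a constant times the omitted part of $\sum z_na_n^2$.

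\section{From order parameter to overlaps}
By a \emph{gap} of $\nu$ I mean an open interval between consecutive atoms. The following criterion reduces parts (i) and (ii) of the theorem to single-site calculations.

\medskip\noindent\textbf{Criterion.} \emph{Let $\nu$ be a dilation of an admissible measure, and suppose that}
\begin{enumerate}
\item[(a)] \emph{$G\le0$ on $[0,\infty)$, with equality exactly on $\supp\nu$;}
\item[(b)] \emph{$K<1$;}
\item[(c)] \emph{for each gap $J$ some species has $\int_J\Gamma_n'\,dt>\frac34p_n$.}
\end{enumerate}
\emph{Then $\nu$ is the unique minimizer of $\cP$. In the alloy with crystal fields \eqref{field} the law of $|Q_{12}|$ converges to $\nu$, and gives exponentially small probability to the complement of any neighbourhood of $\supp\nu$.}

\medskip
The first assertion is the usual optimality condition (Jagannath and Tobasco 2017, W.-K. Chen 2017). Indeed \eqref{var} and integration by parts give, for $\hat\nu\neq\nu$,
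\begin{equation}\label{opt}
\cP(\hat\nu)-\cP(\nu)>\tfrac12\int G\,d(\nu-\hat\nu),
\end{equation}
and the right side is non-negative by (a). The rest takes three steps. All overlaps are bounded uniformly in $N$, so $N^{-1}$ times the logarithm of any restricted partition function concentrates about its mean with exponentially small error probability. I use this without further comment.

\subsection{The self-overlap}
Let $F_N=\beta^2N^{-1}\E\ln\sum\cW$. Since $\cW\ge\tW$, \eqref{parisi} gives $\liminf F_N\ge\cP(\nu)$. In the other direction, Guerra's bound, \eqref{tilt} and (b) give
\begin{equation}\label{guerra}
\limsup\frac{\beta^2}N\E\ln\sum\tW e^{N\lambda Q_{11}/\beta^2}\le\cP(\nu)+\lambda D+\lambda^2/8 .
\end{equation}
Take $\lambda=v-D$. By \eqref{W}, the restriction of $F_N$ to $|Q_{11}-v|\le\zeta$ is asymptotically at most
\[
\cP(\nu)-\tfrac78(v-D)^2+\tfrac14(v-D)^2+O(\zeta).
\]
Covering the range of $Q_{11}$ by finitely many such intervals shows that $F_N\to\cP(\nu)$, and that fixed deviations of $Q_{11}$ from $D$ are exponentially unlikely.

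\subsection{Two replicas}
Here I follow the method of Talagrand (2006). Fix a species $n$ and numbers $v\ge0$, $\lambda\in\mathbb R$, $0\le\theta\le m(0)$, and take $T\ge v$. Apply Guerra's interpolation to pairs $(S^1,S^2)$, with cavity covariance and cascade parameter
\[
\Pi(t)=\begin{pmatrix}t&t\wedge v\\t\wedge v&t\end{pmatrix},\qquad
\tilde m(t)=\begin{cases}(m(t)+\theta)/2,&t<v,\\m(t),&t\ge v.\end{cases}
\]
Note that $\tilde m$ is non-decreasing. Include at site $i$ the factor $\exp\{(v+\lambda1_{n(i)=n})\sigma_i^1\sigma_i^2\}$, and subtract half its variance from each Gaussian term. The derivative along the interpolation is then $-N/4\beta^2$ times the mean square distance between the $2\times2$ overlap matrix and $\Pi$, and so is non-positive. Since
\[
\tfrac14\int(1-\tilde m)\,d|\Pi|^2=\tfrac12(1-\theta)v^2+\tfrac12\int t^2d\nu,
\]
the outcome is
\begin{multline}\label{two}
\limsup\frac{\beta^2}N\E\ln\sum_{S^1,S^2}\tW(S^1)\tW(S^2)\,e^{N[\lambda Q_{12}^{(n)}-(Q_{12}-v)^2/2]/\beta^2}\\
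\le\Phi(\lambda,\theta)\equiv\sum_lz_lU_l(0,0)+\frac12\int t^2d\nu-\frac{\theta v^2}2 .
\end{multline}
Here $U_l$ has terminal value
\[
\ln\sum_{S^1,S^2}e^{\lambda1_{l=n}\sigma^1\sigma^2}\prod_{c=1,2}\omega_l(S^c)e^{x_c\sigma^c-T(\sigma^c)^2/2}.
\]
It solves $U_t+\frac12(\Delta U+m|\nabla U|^2)=0$ on $[v,T]$. Its restriction to $x_1=x_2=x$ is then continued to $[0,v]$ by the equation in \eqref{pde}, with coefficient $\tilde m$.

At $\lambda=0$, $U_l(0,0)$ is twice the value of $u_l(0,0)$ for the coefficient $m+\theta1_{[0,v)}$. At $\lambda=\theta=0$ the linearized equation is that of two copies of $X$ which coincide until time $v$ and then evolve independently. With \eqref{var} these observations give
\[
\Phi(0,0)=2\cP(\nu),\qquad\partial_\theta\Phi(0,0)=G(v),\qquad\partial_\lambda\Phi(0,0)=z_n\Gamma_n(v).
\]
If $v\notin\supp\nu$, or if $y\ne z_n\Gamma_n(v)$, we can therefore make $\Phi(\lambda,\theta)-\lambda y<2\cP(\nu)$. By \eqref{two}, \eqref{W} and the concentration of $Q_{11}$ and $Q_{22}$, the pair $(Q_{12},Q_{12}^{(n)})$ is then exponentially unlikely to lie in a small neighbourhood of $(v,y)$. Negative $v$ is covered by $S^2\to-S^2$. Compactness now yields the exponential bound of the criterion, and also
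\begin{equation}\label{sync}
Q_{12}^{(n)}-\operatorname{sgn}(Q_{12})\,z_n\Gamma_n(|Q_{12}|)\to0\quad\text{in probability.}
\end{equation}

\subsection{The weights}
To find the mass at each atom I use each species as a probe. Replace one $a_n^2$ by $(1+\epsilon)a_n^2$ in \eqref{W}, keeping the $\omega_l$ and the number $D$ fixed. Write $F_N(\epsilon)$, $\cP_\epsilon$ and $D_\epsilon$ for the new values of $F_N$, $\cP$ and $\sum z_lp_l$. For small $\epsilon$ the argument following \eqref{guerra}, now with $\lambda=v-D_\epsilon$, gives
\[
\limsup F_N(\epsilon)\le\cP_\epsilon(\nu)+\tfrac12(D_\epsilon-D)^2=\cP(\nu)-\tfrac12\epsilon z_n\int t\,\Gamma_n\,d\nu+o(\epsilon).
\]
For the equality, $D_\epsilon-D=O(\epsilon)$, and changing $a_n^2$ has the same effect on $u_n(0,0)$ as dilating $\nu$ by $1+\epsilon$, to which \eqref{var} applies.

Moreover $F_N''\ge-C$ uniformly near $\epsilon=0$, because the matrix $(g_{ij})$ has expected norm $O(\sqrt N)$. As $F_N(0)\to\cP(\nu)$ and $\epsilon$ has either sign, it follows that $F_N'(0)\to-\frac12z_n\int t\,\Gamma_n\,d\nu$. But Gaussian integration by parts gives
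\[
F_N'(0)=\tfrac12\E\bigl\langle(Q_{11}-D)Q_{11}^{(n)}-Q_{12}Q_{12}^{(n)}\bigr\rangle .
\]
Let $\hat\nu$ be any limit point of the law of $|Q_{12}|$, and put $\Upsilon(r)=\int_{t>r}t\,d(\hat\nu-\nu)$. By \eqref{sync}, for every $n$,
\[
0=\int t\,\Gamma_n\,d(\hat\nu-\nu)=\int_0^\infty\Gamma_n'(r)\Upsilon(r)\,dr .
\]
Since $\hat\nu$ is carried by $\supp\nu$, the bounded function $\Upsilon$ is constant on each gap and vanishes beyond the last atom. By (c) its modulus on any gap is at most $\frac13\|\Upsilon\|_\infty$. Thus $\Upsilon=0$ a.e.\ and $\hat\nu=\nu$, which proves the criterion.

\section{Host and impurities}

\subsection{The Ising host}
Let $\nu$ be the dilation of $\mu$ by a small $\delta>0$. For the host $\Gamma_0'\le1$, so \eqref{uxx} and \eqref{uxxx} give $\E(1-u_{xx})\le t\vee\delta$ and $\E u_{xxx}^2\le16(t\vee\delta)$. By \eqref{Gam},
\[
\Gamma_0'(0)\ge1-2\delta,\qquad0\le\Gamma_0''(t)+2m(t)\le22(t\vee\delta).
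\]
In particular $\Gamma_0'$ is non-increasing on $[\delta,1/11]$. For $t\ge\delta$ we have $u=\ln\cosh x-t/2$, while $u\ge-\delta/2$ at earlier times. So \eqref{law} gives $\Gamma_0'(t)=\E\cosh^{-4}X_t\le e^{-(t-\delta)/2}$ for $t\ge\delta$.

Put
\[
h(t)=\frac{\Gamma_0'(0)-\Gamma_0'(\delta t)}\delta,\qquad A(t)=\int_0^t\mu([0,r])\,dr .
\]
The estimates above show that, for all small enough $\delta$,
\begin{equation}\label{host}
|h(t)-2A(t)|\le22\delta t\quad(t\le1),\qquad h(t)\ge m_0(t\wedge1)\quad(t\ge0).
\end{equation}

\subsection{An induced-moment impurity}
A spin which is rarely non-zero is revealed abruptly by a Gaussian signal. For $m\equiv1$ this is the all-or-nothing effect of sparse estimation (Reeves et al 2019, Barbier et al 2020). I need a version for general $m$, with uniform control of derivatives.

\medskip\noindent\textbf{Lemma.} \emph{Given $m_0,\eta>0$ there are $\kappa,L_*>0$ with the following property. Let $2\eta\le s\le1$, and let $\nu$ have $\nu(\{0\})\ge m_0$ and no mass in $V=(s-\eta,s+\eta)$. For every $L\ge L_*$ there are weights $\omega$ on $\{0,\pm1\}$ such that, with $a^2=L$, we have $\Pb(S\ne0)\ge e^{-L}$, and $\phi=\Gamma'/p$ satisfies}
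\[
\int_V\phi\ge1-e^{-\kappa L},\qquad\phi\le e^{-\kappa L}\ \text{ off }V,\qquad|\phi'|\le e^{-\kappa L}\ \text{ a.e.\ on }[0,s-\eta].
\]

In the proof, constants depend only on $m_0$ and $\eta$, and $T\ge s+\eta$.

\subsubsection{The threshold}
Put
\[
b=m(s),\qquad c(t)=bs+\tfrac12\int_s^tm\,dr\ \ge\ \tfrac12b(s+t),\qquad I=\tfrac12Lb^2s .
\]
Normalizing $\omega$ does not affect \eqref{law}, so take $\omega(0)=1$ and $\omega(\pm1)=e^{-L(c(T)-T/2)}$.

Insert $\theta^{-1}\ln(1+2e^{-\theta Lc(t)}\cosh\theta ax)$ in the left side of the equation in \eqref{pde}. The result is $\frac12L(\theta-m)$ times a variance. So $\theta=1$ gives a subsolution with the correct terminal value, and $\theta=m_0$ a supersolution with a larger one. By comparison,
\begin{equation}\label{kink}
0\le u(t,x)-\bigl(a|x|-Lc(t)\bigr)_+\le C_0\equiv m_0^{-1}\ln3 .
\end{equation}

\subsubsection{Paths which induce a moment}
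Let $\mathbf P_0$ be Wiener measure, and $\mathbf P_1$ the law of Brownian motion with drift $a\,m(r\vee s)$. With $\ell(r)=aX_r-Lc(r)$, integration by parts gives
\[
\ell(T)-\int_{r>s}\ell\,d\nu=b\,\ell(s)+\int_s^Tm\,d\ell=-I+\ln\frac{d\mathbf P_1}{d\mathbf P_0}.
\]
Consequently \eqref{law} and \eqref{kink} yield
\begin{equation}\label{dom}
\Pb(S=0,dX)\le\mathbf P_0(dX),\qquad\Pb(S=1,dX)=e^{-I-\Xi}\,\mathbf P_1(dX),
\end{equation}
where $\Xi=\int[u(r,X_r)-1_{r>s}\ell(r)]\,\nu(dr)\ge0$.

Let $\gamma=m_0\eta/12$, and let $\mathcal E$ be the event that $X_r$ stays within $a\gamma(1+r)$ of its $\mathbf P_1$-mean for all $r\le T$. The Brownian line-crossing formula gives $\mathbf P_1(\mathcal E^c)\le2e^{-2\gamma^2L}$. For $|r-s|\ge\eta$ we have $\gamma(1+r)\le b|r-s|/4$, so on $\mathcal E$
\begin{equation}\label{tube}
|X_r|\le ab\bigl(r+\tfrac14(s-r)\bigr)\le ac(r)\quad(r\le s-\eta),\qquad X_r>ac(r)\quad(r\ge s+\eta).
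\end{equation}
Since $\nu(V)=0$, this implies $\Xi\le C_0$ on $\mathcal E$. For large $L$, therefore,
\begin{equation}\label{rho}
\rho\equiv\Pb(S\ne0)\ge e^{-C_0-I}\ge e^{-L},\qquad\Pb(S=1,\mathcal E^c)\le C\rho e^{-2\gamma^2L}.
\end{equation}

\subsubsection{After and before the window}
At $t=s+\eta$ estimate $S$ by $\hat S=\operatorname{sgn}(X_t)1_{|X_t|>ac(t)}$. When $S=1$ this is correct on $\mathcal E$, and the case $S=-1$ is symmetric. Also, by \eqref{dom},
\[
\Pb(S=0,\hat S\ne0)\le2e^{-Lc(t)^2/2t}\le2e^{-I-Lb^2\eta^2/8t}.
\]
Hence $\E\Var_{t,X_t}S\le\E(S-\hat S)^2\le C\rho e^{-\kappa_1L}$ for some $\kappa_1>0$. The left side is non-increasing in $t$. Multiplied by $L$ it equals $p-\Gamma(t)$, and multiplied by $L^2$ it bounds $\Gamma'(t)$, by \eqref{uxx}.

At $t=s-\eta$ consider the martingale $\pi_t=\Pb_{t,X_t}(S\ne0)$. The path up to time $t$ has $\mathbf P_0$-density $\exp\{m(t)u(t,X_t)-\int_{[0,t]}u\,d\nu\}$, which is at least $e^{-C_0}$ on $\mathcal E$. So by \eqref{dom} and \eqref{tube}, on $\mathcal E$,
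\[
\pi_t\le2\exp\{C_0-I+ab|X_t|-\tfrac12Lb^2t\}\le2e^{C_0-Lb^2\eta/4}.
\]
With \eqref{rho} this gives $\E\pi_t^2=2\E[\pi_t;S=1]\le C\rho e^{-\kappa_2L}$ for some $\kappa_2>0$. Now $\E\pi_t^2$ is non-decreasing in $t$, and by \eqref{Gam}--\eqref{uxxx}
\[
\Gamma\le L\,\E\pi_t^2,\qquad\Gamma'\le L^2\,\E\pi_t^2,\qquad|\Gamma''|\le36L^3\,\E\pi_t^2 .
\]
Dividing all these bounds by $p=L\rho$ proves the lemma, for any $\kappa<\kappa_1\wedge\kappa_2$.

\section{Designing the alloy}
Fix an admissible $\mu$. Its gaps are $J_j=(t_{j+1},t_j)$, with $t_{k+1}=0$ if $k$ is finite. Let $\alpha=\sup_jt_{j+1}/t_j<1$, and put
\[
\xi=\tfrac14m_0(1-\alpha^2),\qquad\eta=m_0\xi^3/1200 .
\]
Let the measure $2A(t)\,dt$ on $J_j$ have mass $B_jt_j^2$ and centre of mass $s_jt_j$. Since $m_0t\le A(t)\le t$, we have $4\xi\le B_j\le1$. Since the density is at most $2t_j$, the centre is at distance at least $\xi t_j$ from both ends of $J_j$.

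The order parameter will be $\nu$, the dilation of $\mu$ by $\delta$, with $\delta$ chosen last.

\subsection{Moments}
Put $L_j=L+\sqrt j$ and $\varepsilon_j=e^{-\kappa L_j}$, with $L\ge L_*$ so large that
\begin{equation}\label{eps}
2\eta^{-2}\sum_j\varepsilon_j\le\xi/4 .
\end{equation}
To each gap attach two species, $n=(j,\pm)$. Their weights $\omega_n$ are those given by the lemma for the dilation of $\mu$ by $1/t_j$, with parameter $L_j$ and $s=s_j\pm2\eta$. Their moments are
\[
a_n^2=L_j/(\delta t_j).
\]

By Brownian scaling, the probability density $\phi_n(t)=\delta\,\Gamma_n'(\delta t)/p_n$, computed with $\nu$, equals $t_j^{-1}\phi(t/t_j)$, with $\phi$ as in the lemma. It does not depend on $\delta$, and has mass at least $1-\varepsilon_j\ge15/16$ in the window $V_n=t_j(s-\eta,s+\eta)\subset J_j$. This gives condition (c).

The effect of the species outside its window is measured by
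\begin{equation}\label{psi}
\psi_n(t)=t_j^2\bigl(\phi_n(t)1_{t\notin V_n}-\phi_n(0)\bigr),\qquad|\psi_n(t)|\le\eta^{-1}\varepsilon_j\,(t\wedge1).
\end{equation}
Before the window the bound follows from $|\phi_n'|\le\varepsilon_j/t_j^2$. From the window onwards it follows from $|\psi_n|\le\varepsilon_jt_j$ and $t\ge\eta t_j$.

\subsection{Concentrations}
Let $\tau=\eta\xi t_k/8$ if $k<\infty$ and $\tau=0$ otherwise. Given numbers $x_n\in[\xi/2,1]$, set
\[
y_n=\frac{\delta^2t_j^2x_n}{p_n},\qquad\frac1{z_0}=\tau\delta+\Gamma_0'(0)+\sum_{n\ne0}y_n\Gamma_n'(0),\qquad z_n=z_0y_n .
\]
These determine $\beta^2=\sum_nz_n$ and $f_n=z_n/\beta^2$. Since $p_n\ge a_n^2e^{-L_j}$ and $t_j\le\alpha^{j-1}$,
\[
\sum_{n\ne0}y_na_n^4\le2\delta\sum_jt_jL_je^{L_j}=O(\delta).
\]
Also $\Gamma_n'\le a_n^4$ and $a_n\ge1$. Thus $K$, $\beta-1$ and $1-f_0$ are all $O(\delta)$, and (b) holds for small $\delta$.

The series for $G''$ converges uniformly, and $G(\delta t)=z_0\delta^3\mathcal G(t)$, where $\mathcal G(0)=\mathcal G'(0)=0$ and
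\begin{equation}\label{G2}
\mathcal G''=-e+\sum_{n\ne0}x_nt_j^2\phi_n1_{V_n},\qquad e=\tau+h-\sum_{n\ne0}x_n\psi_n .
\end{equation}
By \eqref{host}, \eqref{eps} and \eqref{psi},
\begin{equation}\label{e}
e(t)\ge\tau+\tfrac12m_0(t\wedge1).
\end{equation}

I now choose the $x_n$ so that $\mathcal G''$ is orthogonal to affine functions on every gap. For the two species $n,n'$ of gap $j$, let $\chi_n$ be the affine function with
\[
\int_{V_n}\chi_n\phi_n=1,\qquad\int_{V_{n'}}\chi_n\phi_{n'}=0 .
\]
The centres of mass of $\phi_n1_{V_n}$ and $\phi_{n'}1_{V_{n'}}$ lie on opposite sides of $s_jt_j$, at distances between $\eta t_j$ and $3\eta t_j$. Therefore $|\chi_n|\le1/\eta$ on $J_j$ and $\frac14\le\chi_n(s_jt_j)\le\frac45$. The orthogonality conditions read
\begin{equation}\label{fix}
x_n=t_j^{-2}\int_{J_j}\chi_ne\,dt=B_j\chi_n(s_jt_j)+t_j^{-2}\int_{J_j}\chi_n(e-2A)\,dt .
\end{equation}
The first term on the right lies in $[\xi,\frac45]$. For small $\delta$ the second has modulus at most
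\[
\eta^{-1}\Bigl(\tau/t_j+22\delta+2\eta^{-1}\sum_i\varepsilon_i\Bigr)\le\xi/2 ,
\]
and its Lipschitz constant in $(x_n)$, for the supremum norm, is at most $\xi/4$. The right side of \eqref{fix} is thus a contraction of $[\xi/2,1]^{2k}$ into itself, also when $k=\infty$. Take its fixed point.

\subsection{Stability}
Summing the orthogonality relations over the gaps below $t_j$ shows that $\mathcal G(t_j)=\mathcal G'(t_j)=0$ for every $j$. By \eqref{G2} and \eqref{e}, $\mathcal G$ is strictly concave outside the windows. It is therefore negative for $t>1$, and also on each gap outside the central interval $t_j[s_j-3\eta,s_j+3\eta]$.

The left end of that interval is at distance at least $\xi t_j/2$ from $t_{j+1}$. Integrating \eqref{e} twice shows that there
\[
\mathcal G\le-\frac{m_0}{12}\Bigl(\frac{\xi t_j}2\Bigr)^3=-\frac{m_0\xi^3}{96}\,t_j^3 .
\]
Throughout the gap $\mathcal G'\le2t_j^2$, by \eqref{G2}. Across the central interval $\mathcal G$ can thus rise by at most $12\eta t_j^3=m_0\xi^3t_j^3/100$, and it stays negative. This is condition (a).

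Define the crystal fields by \eqref{field}. They are positive, since $c>0$ gives $\ln[\omega_n(0)/\omega_n(1)]>-a_n^2\delta/2$, while $D\ge\sum_nz_n\Gamma_n(\delta)=\delta$. The criterion now proves parts (i) and (ii) of the theorem, with $q_*=\delta/\beta^2$.

\subsection{Nearby alloys}
Let $k<\infty$. Then $\tau>0$, so $G''<0$ at every atom, including $0$.

First vary the parameters $(z_n,a_n,\omega_n)$ slightly, and minimize $\cP$ over probability measures on a fixed interval $[0,T]$ with $T>\sum z_na_n^2$. By \eqref{var} a minimizer is carried by the maxima on $[0,T]$ of its own function $G$. These maxima are global, since $G$ decreases beyond $\sum z_na_n^2$. So by \eqref{opt} the minimizer is global and unique. By compactness it depends continuously on the parameters, and hence so do the $p_n$, the $\Gamma_n$ and $G\in C^2[0,T]$.

The new $G$ is therefore strictly concave near each old atom and negative elsewhere, while $G(0)=G'(0)=0$. It follows that the new minimizer has exactly one atom near each old one, the first being at $0$, and that (a), (b) and (c) persist.

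It remains to reach all nearby values of $(\beta,f_n,a_n,d_n)$. For $D'$ near $D$, define the weights by \eqref{field} with $D'$ in place of $D$, and let $\mathcal D(D')$ be the value of $\sum z_np_n$ at the corresponding minimizer. We need a solution of $\mathcal D(D')=D'$.

For the original alloy, taking $D'=D+2\lambda$ amounts to multiplying the weights by $e^{\lambda\sigma^2}$. Let $\Psi(\lambda)$ be the minimum of $\cP$ for these unnormalized weights. It is convex by \eqref{parisi}. At each point it is touched from above by the smooth function obtained by freezing the minimizer, so $\Psi'(\lambda)=\mathcal D(D+2\lambda)$. Also $\Psi(\lambda)\le\Psi(0)+\lambda D+\lambda^2/8$, by \eqref{tilt}. Comparing $\Psi'(\lambda)$ with the chord from $\lambda$ to $2\lambda$ gives
\[
|\mathcal D(D')-D|\le\tfrac14|D'-D| .
\]
Hence $\mathcal D(D')-D'$ has opposite strict signs at $D'=D\pm\zeta$ for small $\zeta$. By continuity the same is true for all nearby alloys, and the intermediate value theorem supplies a solution. The criterion then gives part (iii).

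\section{Conclusion}
The alternative of RS or FRSB is a property of particular spins, and does not follow from pair exchange and reflection symmetry. Arbitrarily dilute doping of the SK model near its critical point produces $k$-RSB phases for every $k$. Since finite admissible measures are weakly dense, the rescaled overlap distributions of these alloys approximate every probability measure on $[0,1]$. The case $k=\infty$ shows further that infinitely many steps need not mean a continuous overlap distribution. By \eqref{sync} the unweighted overlap $N^{-1}\sum_iS_i^1S_i^2$ is asymptotically a strictly increasing function of $R_{12}$, so it has the same number of atoms, with the same weights.

The construction has its price. The moments are large, the scale $q_*$ is small, and the number of species grows with $k$. For $k=\infty$ the moments are unbounded, and no robustness is claimed. Whether a single symmetric species can have a finite hierarchy without a global constraint is not decided here.

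\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Aronow P M and Lopatto P (2026a), Replica symmetry breaking at arbitrary depth, arXiv:2609.05317; (2026b), Overlap structure of mixed even $p$-spin models, arXiv:2609.17442.

Auffinger A and Chen W-K (2015), The Parisi formula has a unique minimizer, Commun.\ Math.\ Phys.\ \textbf{335}, 1429.

Auffinger A and Zeng Q (2019), Existence of two-step replica symmetry breaking for the spherical mixed $p$-spin glass at zero temperature, Commun.\ Math.\ Phys.\ \textbf{370}, 377.

Barbier J, Macris N and Rush C (2020), All-or-nothing statistical and computational phase transitions in sparse spiked matrix estimation, NeurIPS \textbf{33}.

Chen H-B (2024), On free energy of non-convex multi-species spin glasses, arXiv:2411.13342.

Chen H-B, Issa V and Mourrat J-C (2025), The convex structure of the Parisi formula for multi-species spin glasses, arXiv:2508.06397.

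Chen W-K (2017), Variational representations for the Parisi functional and the two-dimensional Guerra-Talagrand bound, Ann.\ Probab.\ \textbf{45}, 3929.

Crisanti A and Leuzzi L (2002), Phys.\ Rev.\ Lett.\ \textbf{89}, 237204.

Derrida B (1985), J.\ Physique Lett.\ \textbf{46}, L401.

Erba V, Krzakala F, P\'erez R and Zdeborov\'a L (2023), Statistical mechanics of the maximum-average submatrix problem, arXiv:2303.05237.

Ghatak S K and Sherrington D (1977), J.\ Phys.\ C \textbf{10}, 3149.

Gross D J, Kanter I and Sompolinsky H (1985), Phys.\ Rev.\ Lett.\ \textbf{55}, 304.

Guerra F (2003), Commun.\ Math.\ Phys.\ \textbf{233}, 1.

Jagannath A and Tobasco I (2016), Proc.\ Amer.\ Math.\ Soc.\ \textbf{144}, 3135; (2017), Probab.\ Theory Relat.\ Fields \textbf{167}, 615.

Lopatto P (2026a), arXiv:2604.11921; (2026b), arXiv:2607.11756; (2026c), arXiv:2610.00127.

Parisi G (1980), J.\ Phys.\ A \textbf{13}, L115.

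Reeves G, Xu J and Zadik I (2019), All-or-nothing phenomena: from single-letter to high dimensions, Proc.\ IEEE CAMSAP.

Sherrington D (2005), Spin glasses: a perspective, arXiv preprint, December 2005.

Sherrington D and Kirkpatrick S (1975), Phys.\ Rev.\ Lett.\ \textbf{35}, 1792.

Talagrand M (2006), The Parisi formula, Ann.\ Math.\ \textbf{163}, 221.
\par}

\end{document}
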